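# Decoding surface codes with quasi-probabilistic policy reuse and an optimal number of training episodes

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum error correction needs a decoder suited to the noise of the device, and that noise changes. Matekole, Ye, Iyer and Chen found numerically that reusing a library of decoding policies shortens retraining. We determine how short retraining can be when faults are independent and each has its own unknown rate. We introduce quasi-probabilistic policy reuse, which combines library policies with signed weights computed from syndromes alone. After $n$ training episodes, its mean squared logical error is at most that of the optimal decoder with every fault rate raised by $O(1/n)$, plus a term exponentially small in $n$. The shift does not depend on the size of the code. For every code, a shift of order $1/n$ is unavoidable, even for an agent that sees all the training faults. For the distance-$d$ surface code with bit-flip and measurement rates in a fixed interval within $(0,0.011]$, it follows that $\Theta(d)$ episodes are necessary and sufficient to come within any fixed factor of the maximum-likelihood failure probability. At higher rates, $O(d^2)$ episodes suffice. These results concern training data. We also give a polynomial-time variant with a larger shift.

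## I. Introduction

A large quantum computer will have to correct errors as it runs. The surface code does this with local parity checks, whose outcomes a classical decoder must interpret [1]. The best interpretation depends on the fault rates, so the decoder has to learn again whenever they change.

Matekole *et al.* [2] addressed this problem in the reinforcement learning environment of Ref. [3]. They combined double deep $Q$-learning with probabilistic policy reuse (PPR), in which an agent consults policies trained at other noise levels. At distance 5, with uniform error probabilities from $0.003$ to $0.015$, reuse gave faster convergence than training from scratch. Their study does not bound the distance from the optimal decoder or the growth of the training cost with the code.

Other adaptive decoders perform well in simulations and experiments [4–8]. Rigorous work has concentrated on estimating the noise [9–11] and on additive guarantees for recovery [12]. An additive guarantee loses its force as the distance grows, because the optimal failure probability is exponentially small.

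In this paper we prove multiplicative guarantees with matching lower bounds. Let $\mu$ list the intensities of the $N$ faults in an episode, and let $\mu+h$ denote the result of raising each by $h$. Let $R(\mu)$ be the least mean squared error in predicting the logical outcome when $\mu$ is known. It lies between two and four times the maximum-likelihood failure probability. Write $\mathcal R(\mu)$ for the same error of an agent trained on $n$ episodes. For intensities in a fixed range we show the following.

1. For every sparse detector error model, an explicit agent that reads only syndromes satisfies $\mathcal R(\mu)\le R(\mu+C/n)+Ne^{-cn}$ in every environment (Theorem 2).
2. For every model and every agent, some environment has $\mathcal R(\mu)\ge R(\mu+c/n)$ (Theorem 3).
3. For the surface code with rates at most $0.011$, the number of episodes needed for $\mathcal R\le(1+\varepsilon)R$ is $\Theta(d/\varepsilon)$. The number needed to match the optimal failure probability within a fixed factor is $\Theta(d)$ (Corollary 1).

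Each rate can be estimated only to accuracy $n^{-1/2}$, and all $N$ estimates are wrong at once. The first statement says that these errors together cost only a shift of order $1/n$. It does not assume that the noise is below threshold.

Section II defines the model, and Section III introduces and analyzes the reuse rule. Section IV obtains the rule's inputs from syndromes. Section V proves the main results. Section VI discusses earlier work, running time and limitations, and Section VII concludes. The paper is theoretical and reports no simulations.

## II. Quantum Error Correction and Surface Codes

### A. Detector Formalism

An *episode* is one run of a fixed error correction circuit. Its faults form a vector $x\in\mathbb F_2^N$ with independent coordinates and law $P$, where

$$
\Pr[x_j=1]=p_j=\frac{1-\lambda_j}{2},\qquad \lambda_j=e^{-2\mu_j}.
$$

We call $\mu_j$ the *intensity* of fault $j$ and $\mu$ the *environment*. For weak noise $\mu_j\approx p_j$. Intensities add when independent bits are added modulo 2.

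The decoder sees the syndrome $s=Hx$, whose bits are called detectors. It must predict a logical sign $\ell(x)\in\{\pm1\}$ satisfying $\ell(x+z)=\ell(x)\ell(z)$. We identify vectors with their supports. A *logical pattern* is a $z\in\ker H$ with $\ell(z)=-1$. We assume that one exists, since otherwise decoding never fails.

The model is *$\Delta$-sparse* if the columns of $H$ are distinct and nonzero and all rows and columns have weight at most $\Delta$. Faults with the same syndrome and logical effect can be merged by adding their intensities.

The agent knows $H$, $\ell$ and a box

$$
\mathcal B=[\mu_-,\mu_+]^N,\qquad 0<\mu_-<\mu_+\le \tfrac12,
$$

containing $\mu$. We write $p_\pm$ for the corresponding probabilities. Constants $C,c>0$ may change between statements and never depend on $N$, $d$, $n$ or $\varepsilon$.

### B. Surface Code

We use the code and noise type of Ref. [2]: the $d\times d$ surface code with bit flips and faulty measurements. We allow a different rate at each location. An episode has $d$ noisy rounds followed by a perfect one, so $N=O(d^3)$.

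The detectors are vertices of a cubic lattice. Each fault is a lattice edge or joins a detector to one of two boundaries. The sign $\ell$ records the parity of the faults at the first boundary. Every logical pattern contains a self-avoiding path between the boundaries, and the shortest such path has $d$ edges. Some boundary faults come in identical pairs, and merging these gives a 6-sparse model. For this code we assume $p_+\le0.19$, so that merged intensities are at most $1/2$.

One of our estimates uses the following Peierls condition.

**Condition (P).** There are a family $\Gamma$ of logical patterns and constants $A_0$ and $\theta<1$ such that every logical pattern contains a member of $\Gamma$, and

$$
\sum_{\gamma\in\Gamma,\ |\gamma|\ge k}\ \prod_{j\in\gamma}2\sqrt{p_j(1-p_j)}\le A_0N\theta^k\qquad(k\ge1).
$$

For the surface code, take $\Gamma$ to be the self-avoiding crossing paths, as in Ref. [1]. At most $2Nc_{k-2}$ of them have $k$ edges, where $c_k$ counts $k$-step self-avoiding walks in $\mathbb Z^3$. It is known that $\lim c_k^{1/k}<4.74$ [13]. Since $4.74\cdot2\sqrt{0.0112\cdot0.9888}<1$, condition (P) holds whenever all $p_j\le0.0112$. For any $\Delta$-sparse model it holds below a rate depending only on $\Delta$, by counting connected patterns as in Ref. [14].

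### C. Decoding Scheme

A *policy* is a real function of the syndrome, used as an estimate of $\ell(x)$. The policy with the least mean squared error is $g(s)=\mathbb E[\ell(x)\mid s]$, and its sign is the maximum-likelihood decoder. The optimal squared error and failure probability are

$$
R(\mu)=\mathbb E(1-g^2),\qquad F(\mu)=\tfrac12\mathbb E(1-|g|),\qquad 2F\le R\le4F. \tag{1}
$$

No decoder, however it was trained, fails with probability below $F$.

An *agent* observes $n$ independent episodes and returns a policy $f$ for a fresh episode in the same environment. We write $\mathcal R(\mu)=\mathbb E(f(s)-\ell(x))^2$, and $\mathcal F(\mu)$ for the failure probability of its final $\pm1$ decision. Both include the average over training. By Jensen's inequality, the expected number of episodes until the first failure is at least $1/\mathcal F$, while the optimum is $1/F$.

**Lemma 1.** (a) Any policy $f$ can be rounded so that $\mathcal F\le\mathcal R/2$. (b) If $\mathcal R\le(1+\varepsilon)R$ with $0<\varepsilon\le1/4$, then $\operatorname{sign}f$ has $\mathcal F\le(1+8\sqrt\varepsilon)F$.

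*Proof.* (a) Output $\operatorname{sign}f$, but reverse it with probability $(1-|f|)_+^2/2$. If $\operatorname{sign}f=\ell$, the failure probability is at most $(f-\ell)^2/2$. Otherwise it is $1-(1-|f|)_+^2/2\le(1+|f|)^2/2=(f-\ell)^2/2$.

(b) We have $\mathbb E(f-g)^2=\mathcal R-R\le4\varepsilon F$ and $\Pr[|g|\le1/2]\le4F$. If the signs of $f$ and $g$ differ, then $|g|\le|f-g|$. Splitting at $|g|=\sqrt\varepsilon$ gives

$$
\mathcal F-F=\mathbb E\big[|g|\,\mathbf 1\{\operatorname{sign}f\ne\operatorname{sign}g\}\big]\le4\sqrt\varepsilon F+\frac{4\varepsilon F}{\sqrt\varepsilon}.\qquad\square
$$

**Lemma 2.** With the other intensities fixed, $R$ is nondecreasing in $\mu_j$. It is concave in $\lambda_j$, concave in $\lambda_j^2$, and convex in $\psi(\lambda_j)=\lambda_j^2/(1-\lambda_j^2)$. Moreover,

$$
\frac{\partial R}{\partial\mu_j}\le\frac1{\mu_j}\,\mathbb E\big|\operatorname{Cov}\big(\ell(x),(-1)^{x_j}\mid s\big)\big|. \tag{2}
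$$

*Proof.* Let $v$ be uniform in $\ker H$ and independent of $x$, and put $y=v+x$. Given $y$, the law of $x$ is its posterior given the syndrome $Hy$. Since $\ell(v)=\ell(y)\ell(x)$, we have $R=\mathbb E\operatorname{Var}(\ell(v)\mid y)$.

Write $\lambda=\lambda_j$, $\sigma=(-1)^{v_j}$ and $\tilde\sigma=(-1)^{y_j}$. Condition on all coordinates of $y$ other than $j$, and define

$$
\zeta=\mathbb E\sigma,\qquad \mathbb E[\ell(v)\mid\sigma]=a_0+a_1\sigma,\qquad D=\operatorname{Cov}(\ell(v),\sigma)=a_1(1-\zeta^2),
$$

with $|a_1|\le1$. The joint law of $\zeta$ and $D$ does not depend on $\lambda$. The binary variable $\tilde\sigma$ has variance $1-\lambda^2\zeta^2$ and covariance $\lambda D$ with $\ell(v)$. Conditional expectation given a binary variable is linear regression, so

$$
R=\text{const}-\mathbb E\frac{D^2\lambda^2}{1-\lambda^2\zeta^2}=\text{const}-\mathbb E\frac{D^2\psi}{1+(1-\zeta^2)\psi}.
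$$

This proves the monotonicity, concavity and convexity statements.

Observing $\tilde\sigma$ leaves $a_1$ unchanged and changes the variance of $\sigma$ to $(1-\zeta^2)(1-\lambda^2)/(1+\lambda\zeta\tilde\sigma)^2$. Each value of $\tilde\sigma$ has probability $(1+\lambda\zeta\tilde\sigma)/2$. The expectation in (2) therefore equals $(1-\lambda^2)\,\mathbb E[|D|/(1-\lambda^2\zeta^2)]$. Since $|D|\le1-\lambda^2\zeta^2$,

$$
\frac{\partial R}{\partial\mu_j}=4\lambda^2\,\mathbb E\frac{D^2}{(1-\lambda^2\zeta^2)^2}\le4\lambda^2\,\mathbb E\frac{|D|}{1-\lambda^2\zeta^2}.
$$

Finally, $4\psi=4/(e^{4\mu_j}-1)\le1/\mu_j$. $\square$

## III. Quasi-Probabilistic Policy Reuse

PPR applies a stored policy directly to the current data. We first add synthetic faults to the data, so that on average they resemble the environment for which that policy was built. The stored environment may be quieter than the true one at some locations, so the synthetic faults sometimes carry negative weights.

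### A. The Reuse Rule

Fix $m\ge4$ and $\eta\ge11/m$, and put

$$
t=1-\frac2m,\qquad u=1+\frac2m,\qquad\rho=e^{-2\eta}.
$$

For $k\in\mathbb Z_{\ge0}^N$, define the environment $\nu(k)$ by $e^{-2\nu_j(k)}=\rho t^{k_j}$. A *library* assigns to each $k$ a policy $G_k$ with values in $[-1,1]$. Let $e(k)$ be the mean squared error of $G_k$ in its own environment $\nu(k)$. Any decoder that accepts fault rates as input defines a library, so the policies need not be stored individually and require no device data.

Suppose that training supplies independent counts $Y_j\sim\operatorname{Poi}(2m\mu_j)$. Section IV shows how to obtain them. Split each count at random and define a weight:

$$
K_j\sim\operatorname{Bin}(Y_j,\tfrac12),\qquad J_j=Y_j-K_j,\qquad w_j=\rho\,t^{K_j}u^{J_j}.
$$

Unconditionally, $K_j$ and $J_j$ are independent $\operatorname{Poi}(m\mu_j)$ variables. Hence $\mathbb E\,t^{K_j}=\lambda_j$ and $\mathbb E\,u^{J_j}=1/\lambda_j$. The factor $u^{J_j}$ cancels the true noise on average, and $\rho t^{K_j}$ inserts the library noise. The learned policy is

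$$
f(s)=\mathbb E\Bigg[\sum_{z\in\mathbb F_2^N}\Bigg(\prod_{j}\frac{1+(-1)^{z_j}w_j}{2}\Bigg)\ell(z)\,G_K(s+Hz)\ \Bigg|\ Y\Bigg]. \tag{3}
$$

### B. One Fault Location

We begin with a weighted inequality for Poisson thinning.

**Lemma 3.** Let $\beta>0$ and $0\le r\le2$. Let $Y'\sim\operatorname{Poi}(2\beta)$ and $K'\sim\operatorname{Bin}(Y',1/2)$. For every function $b$,

$$
\mathbb E\big(\mathbb E[b(K')\mid Y']\big)^2\le\mathbb E\Big[\Big(\frac{K'+10}{\beta}\Big)^{r}b(K')^2\Big].
$$

*Proof.* We use Schur's test. Let $K',K''$ be conditionally independent copies given $Y'$. The left side is $\mathbb E\,b(K')b(K'')$. Given $K'=k$, the variable $K''$ is a sum of independent $\operatorname{Bin}(k,1/2)$ and $\operatorname{Poi}(\beta/2)$ variables. Put

$$
\varphi(k)=\frac{k!}{(k+4)!}=\frac16\int_0^1v^3(1-v)^k\,dv.
$$

Then

$$
\mathbb E[\varphi(K'')\mid K'=k]=\frac16\int_0^1v^3(1-v/2)^ke^{-\beta v/2}\,dv\le\Big(\frac2{k+\beta}\Big)^4.
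$$

For $k\ge1$, this is at most $(k\beta)^{-2}$, while $1/\varphi(k)=(k^2+5k+5)^2-1\le k^2(k+10)^2$. For $k=0$, the expectation is at most $\min(16\beta^{-4},1/24)\le\beta^{-2}$, while $100\,\varphi(0)>1$. In both cases,

$$
\mathbb E[\varphi(K'')\mid K'=k]\le\Big(\frac{k+10}\beta\Big)^2\varphi(k).
$$

The arithmetic–geometric mean inequality and the symmetry of $(K',K'')$ give

$$
\mathbb E\,b(K')b(K'')\le\mathbb E\Big[b(K')^2\Big(\frac{\varphi(K'')}{\varphi(K')}\Big)^{r/2}\Big].
$$

Condition on $K'$ and apply Jensen's inequality, using $r/2\le1$. $\square$

Now fix one location with intensity $0<\mu\le1/2$ and drop its index. We compare two probability spaces.

- In the *library space*, $K\sim\operatorname{Poi}(m\mu)$, and a sign $\xi'$ has conditional mean $\Lambda=\rho t^K$.
- In the *device space*, $Y\sim\operatorname{Poi}(2m\mu)$, and an independent sign $\xi$ has mean $\lambda=e^{-2\mu}$.

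The following operator maps functions on the first space to functions on the second. Its definition does not involve $\mu$:

$$
(\mathcal T\Phi)(\xi,Y)=\mathbb E_{K\mid Y}\Big[\frac{1+w}2\,\Phi(\xi,K)+\frac{1-w}2\,\Phi(-\xi,K)\Big].
$$

**Lemma 4.** For every $0<\mu\le1/2$, the operator $\mathcal T$ is a contraction between the two $L^2$ spaces.

*Proof.* It suffices to treat bounded $\Phi$. Write $\Phi(\xi',K)=a(K)+\xi'b(K)$. Then $\mathcal T\Phi=A+\xi B$, where $A=\mathbb E[a(K)\mid Y]$ and $B=\mathbb E[wb(K)\mid Y]$. The squared norms are

$$
\|\Phi\|^2=\mathbb E(a+\Lambda b)^2+\mathbb E[(1-\Lambda^2)b^2],\qquad
\|\mathcal T\Phi\|^2=\mathbb E(A+\lambda B)^2+(1-\lambda^2)\,\mathbb EB^2.
$$

The variable $Z=\lambda u^J-1$ is independent of $K$. The Poisson generating function gives $\mathbb EZ=0$ and $\mathbb EZ^2=e^{4\mu/m}-1$. Since $A+\lambda B=\mathbb E[a+\Lambda b+Z\Lambda b\mid Y]$, Jensen's inequality yields

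$$
\mathbb E(A+\lambda B)^2\le\mathbb E(a+\Lambda b)^2+(e^{4\mu/m}-1)\,\mathbb E[\Lambda^2b^2].
$$

It remains to show that

$$
(1-\lambda^2)\,\mathbb EB^2\le\mathbb E\big[(1-e^{4\mu/m}\Lambda^2)\,b(K)^2\big]. \tag{4}
$$

Put $\beta=tm\mu$. Draw $Y'\sim\operatorname{Bin}(Y,t)$ and then $K'\sim\operatorname{Bin}(Y',1/2)$, so that $Y'\sim\operatorname{Poi}(2\beta)$. Because $t/2+u/2=1$,

$$
B=\rho\sum_k\binom Yk\Big(\frac t2\Big)^k\Big(\frac u2\Big)^{Y-k}b(k)=\rho\,\mathbb E[b(K')\mid Y].
$$

By Jensen's inequality and Lemma 3, for any $r\in[0,2]$,

$$
\mathbb EB^2\le\rho^2\,\mathbb E\Big[\Big(\frac{K'+10}\beta\Big)^rb(K')^2\Big]. \tag{5}
$$

On the other hand, $\Pr[K=k]=\lambda t^{-k}\Pr[K'=k]$. The right side of (4) therefore equals $\rho^2(1-\lambda^2)\,\mathbb E[W(K')b(K')^2]$, where

$$
W(k)=\frac{e^{4\eta}t^{-k}-e^{4\mu/m}t^k}{2\sinh2\mu}
\ge\frac{e^{(44+2k)/m}-e^{(2-2k)/m}}{2\sinh2\mu}
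\ge e^{23/m}\,\frac{\sinh\big(2(k+10)/m\big)}{\sinh2\mu}.
$$

Here we used $\eta\ge11/m$, $\mu\le1/2$ and $t\le e^{-2/m}$.

The function $v\coth v$ is increasing, so $\log\sinh v$ is convex in $\log v$. Its tangent at $v=2\mu$ gives

$$
\frac{\sinh v}{\sinh2\mu}\ge\Big(\frac v{2\mu}\Big)^r\quad(v>0),\qquad r=2\mu\coth2\mu\in[1,2].
$$

Since $t^r\ge t^2\ge e^{-8/m}$ for $m\ge4$, we obtain

$$
W(k)\ge e^{23/m}\,t^r\Big(\frac{k+10}\beta\Big)^r\ge\Big(\frac{k+10}\beta\Big)^r.
$$

Together with (5), this proves (4). $\square$

### C. All Fault Locations

The constant in Lemma 4 is exactly one, so no loss accumulates over the $N$ locations.

**Theorem 1.** For every model, every library and every $\mu\in(0,1/2]^N$, the policy (3) satisfies

$$
\mathcal R(\mu)\le\mathbb E\,e(K),
$$

where the $K_j\sim\operatorname{Poi}(m\mu_j)$ are independent. If each $G_k$ is the optimal policy for $\nu(k)$, then $\mathcal R(\mu)\le R(\mu+\eta)$.

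*Proof.* Identify $x_j$ with the sign $(-1)^{x_j}$, and put $\Phi(x',k)=1-\ell(x')G_k(Hx')$. Its squared norm on the product of the library spaces is $\mathbb E\,e(K)$. The weights in (3) sum to one, and $\ell$ is multiplicative, so

$$
(\mathcal T^{\otimes N}\Phi)(x,Y)=1-\ell(x)f(Hx).
$$

The squared norm of this function on the product of the device spaces is $\mathcal R(\mu)$. Applying Lemma 4 to one location at a time proves the first claim.

For the optimal library, $e(k)=R(\nu(k))$. The variables $\rho t^{K_j}$ are independent and have means $e^{-2(\mu_j+\eta)}$. By Lemma 2, $R$ is concave in each of them. Jensen's inequality in each coordinate gives $\mathbb E\,R(\nu(K))\le R(\mu+\eta)$. $\square$

## IV. Method

Theorem 1 needs exact and independent Poisson counts, but a syndrome does not reveal individual faults. We generate the counts with Bernoulli factories, using the following result of Nacu and Peres [15, Theorem 2 and Proposition 21].

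> Let $\phi:I\to(0,1)$ be real analytic on a closed interval $I\subset(0,1)$. An algorithm turns independent coins with unknown heads probability $q\in I$ into one coin with heads probability exactly $\phi(q)$. The number of input coins has an exponential tail, uniformly in $q$.

**Lemma 5.** For a $\Delta$-sparse model there is a constant $C$, depending only on $\Delta$ and $\mu_+/\mu_-$, with the following property. For each $n\ge C/\mu_+$, there are an $m\ge\max(4,n/C)$ and a procedure that reads syndromes and outputs independent $Y_j\sim\operatorname{Poi}(2m\mu_j)$ for every $\mu\in\mathcal B$. It reads more than $n$ episodes with probability at most $Ne^{-n\mu_+/C}$.

*Proof.* Add the syndromes of $M=\lfloor1/\mu_+\rfloor$ episodes modulo 2, and call the result a *block*. A block is a syndrome drawn with intensities $M\mu_j\in[\mu_-/(2\mu_+),1]$.

*One coin.* Let $\partial i$ be the set of detectors flipped by fault $i$. Let $U_j$ be the union of all $\partial i$ that meet $\partial j$. At most $\Delta^4$ faults touch $U_j$. For $S\subseteq U_j$, put $\chi_i(S)=(-1)^{|S\cap\partial i|}$. The parity of the detectors in $S$ has intensity

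$$
\omega_S=M\sum_i\mu_i\frac{1-\chi_i(S)}2\in[0,\Delta^4].
$$

If $\partial i\cap U_j=\partial j$, then $\partial i$ meets $\partial j$, so $\partial i\subseteq U_j$ and $i=j$. For a uniformly random $S\subseteq U_j$, orthogonality of characters therefore gives

$$
\mathbb E_S[\chi_j(S)\,\omega_S]=-M\mu_j/2. \tag{6}
$$

Add an independent bit of intensity 1 to the parity of $S$. The resulting coin has heads probability $(1-e^{-2(\omega_S+1)})/2$. This lies in a closed subinterval of $(0,1/2)$, on which $\omega_S$ is an analytic function of it. A factory thus produces a coin with heads probability $1/2-\chi_j(S)\omega_S/(4\Delta^4)$.

Choose a fresh random $S$ for each such coin. By (6), the heads probability becomes $1/2+M\mu_j/(8\Delta^4)$. A second, affine factory converts these coins into one with heads probability $M\mu_j/2$.

Let $\tau$ be the number of blocks used for this last coin. If $\tau>k$, then either the second factory needs more than $ck$ inputs, or its first $\lfloor ck\rfloor$ inputs cost more than $k$ blocks. For small $c$, both events are exponentially unlikely in $k$. Hence $\mathbb Ee^{\vartheta\tau}\le2$ for some $\vartheta>0$ depending only on $\Delta$ and $\mu_+/\mu_-$.

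*One count.* Generate a $\operatorname{Poi}(4m/M)$ number of these coins, and let $Y_j$ be the number of heads. Then $Y_j\sim\operatorname{Poi}(2m\mu_j)$. By Markov's inequality, more than $k$ blocks are needed with probability at most $\exp(4m/M-\vartheta k)$.

*All counts.* Colour the faults so that $j$ and $j'$ have different colours whenever some fault touches both $U_j$ and $U_{j'}$. The number $Q$ of colours needed is bounded in terms of $\Delta$. Deal the blocks to the colours in turn. Different colours use different blocks, and faults of one colour read functions of disjoint sets of fault variables. The $Y_j$ are therefore independent.

The first $n$ episodes give each colour at least $k=\lfloor n/(MQ)\rfloor$ blocks. Take $m=\vartheta Mk/8$. Some count is then unfinished with probability at most $Ne^{-\vartheta k/2}$. The stated bounds follow for large enough $C$. $\square$

Our agent runs this procedure on its $n$ episodes. It returns (3) with the optimal library and $\eta=11/m$, or returns $f=0$ if some count is unfinished. It uses no rewards or logical labels.

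## V. Results

### A. The Cost of Learning as a Noise Shift

**Theorem 2.** Consider a $\Delta$-sparse model or the surface code. There is a constant $C$, depending only on $\Delta$ and $\mu_+/\mu_-$, such that for all $n\ge C/\mu_+$ and all $\mu\in\mathcal B$, our agent satisfies

$$
\mathcal R(\mu)\le R(\mu+C/n)+Ne^{-n\mu_+/C}.
$$

With the rounding of Lemma 1(a), it also satisfies

$$
\mathcal F(\mu)\le2F(\mu+C/n)+Ne^{-n\mu_+/C}.
$$

*Proof.* Couple the agent with one that keeps reading until every count is finished. Theorem 1 applies to the latter. The two differ only on the event bounded in Lemma 5, where our agent has squared error 1. This proves the first bound. The second follows from Lemma 1(a) and (1).

For the surface code, apply this argument to the merged model. Raising a merged intensity by $h$ adds less noise than raising each of its two parts by $h$. By monotonicity, the bounds hold for the original model. $\square$

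### B. No Agent Does Better

**Theorem 3.** There is a constant $c>0$, depending only on $\mu_\pm$, with the following property. Take any model, any $n\ge1$ and any agent, even one that sees all faults in its $n$ training episodes. There are $\mu,\mu'\in\mathcal B$ with

$$
\mathcal R(\mu)\ge R(\mu+c/n),\qquad\mathcal F(\mu')\ge\tfrac14R(\mu'+c/n)\ge\tfrac12F(\mu'+c/n).
$$

Rewards are functions of the faults and the agent's actions, so this includes reinforcement learning with any fixed policy library.

*Proof.* Write $R[\lambda]$ for $R$ as a function of the $\lambda_j$, with a scalar argument denoting a constant vector. Let $\lambda_0$ be the midpoint of $[e^{-2\mu_+},e^{-2\mu_-}]$. Choose $\lambda_j=\lambda_0\pm\delta$ with independent fair signs, where $\delta=\delta_0/\sqrt n$ and $\delta_0$ is a small constant.

Given the training faults, the $\lambda_j$ remain independent. The faults of the fresh episode are therefore conditionally independent, with parameters equal to the posterior means $\bar\lambda_j$. Averaging over environments and using (1),

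$$
\mathbb E\,\mathcal R\ge\mathbb E\,R[\bar\lambda],\qquad\mathbb E\,\mathcal F\ge\tfrac14\mathbb E\,R[\bar\lambda]. \tag{7}
$$

The $\bar\lambda_j$ are independent and have mean $\lambda_0$. Let $P_\pm$ be the two possible laws of the $n$ training bits at one location. Their relative entropy is at most $Cn\delta^2$. Bayes' rule and Pinsker's inequality give

$$
\operatorname{Var}\bar\lambda_j=\delta^2\sum\frac{(P_+-P_-)^2}{2(P_++P_-)}\le\delta^2\,\mathrm{TV}(P_+,P_-)\le C\delta_0\delta^2.
$$

Define $\lambda_*>0$ by $\lambda_*^2=\lambda_0^2+\delta^2/2$. The second derivative of $\psi$ is bounded on our interval, and $d\psi/d(\lambda^2)\ge1$. For small enough $\delta_0$, Taylor's theorem gives

$$
\mathbb E\,\psi(\bar\lambda_j)\le\psi(\lambda_0)+\delta^2/2\le\psi(\lambda_*).
$$

By Lemma 2, $R$ is convex and nonincreasing in each $\psi(\lambda_j)$. Hence $\mathbb E\,R[\bar\lambda]\ge R[\lambda_*]$.

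Now put $h=\delta^2/8$. Then

$$
\mathbb E(e^{-2h}\lambda_j)^2=e^{-4h}(\lambda_0^2+\delta^2)\ge\lambda_0^2+\delta^2-4h=\lambda_*^2.
$$

Since $R$ is concave and nonincreasing in each $\lambda_j^2$, we have $\mathbb E\,R(\mu+h)\le R[\lambda_*]$. With (7), this gives $\mathbb E\,\mathcal R\ge\mathbb E\,R(\mu+h)$ and $\mathbb E\,\mathcal F\ge\frac14\mathbb E\,R(\mu+h)$. Each inequality must hold for at least one environment. Take $c=\delta_0^2/8$. $\square$

### C. Sensitivity to a Noise Shift

To turn shifts into episode counts, we bound $R'=\sum_j\partial R/\partial\mu_j$. Put $L=\log(4N/R)$.

**Lemma 6.** Suppose all $\mu_j\ge\mu_-$. Then

$$
2R\log(1/R)\le R'\le R\sqrt{NL}/p_-.
$$

Under condition (P), also $R'\le CRL$, where $C$ depends only on $A_0$, $\theta$ and $\mu_-$.

*Proof.* Put $h(x)=1-\ell(x)g(Hx)\in[0,2]$, so that $\mathbb Eh=\mathbb Eh^2=R$. Let $e_j$ be the $j$th unit vector. We have $\partial P(x)/\partial\mu_j=P(x+e_j)-P(x)$. Since $g$ minimizes the squared error, its own variation does not contribute to the derivative of $R$. Thus

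$$
\frac{\partial R}{\partial\mu_j}=\mathbb Eh(x+e_j)^2-\mathbb Eh(x)^2=\mathbb E\big(h(x+e_j)-h(x)\big)^2. \tag{8}
$$

For the second equality, note that $\mathbb Eh(x+e_j)^2$ is the squared error of the policy $\ell(e_j)g(s+He_j)$. The excess error of any policy equals its mean squared distance from $g$.

*Lower bound.* The optimal two-point logarithmic Sobolev constant is $p(1-p)\log\frac{1-p}{p}/(1-2p)\le1/2$, and the inequality tensorizes [16]. It gives

$$
\mathbb E\Big[h^2\log\frac{h^2}{R}\Big]\le\frac12\sum_j\mathbb E\big(h(x+e_j)-h(x)\big)^2=\frac{R'}2.
$$

By Jensen's inequality under the probability measure $h^2P/R$, the left side is at least $R\log\big(R/(\mathbb Eh)^2\big)=R\log(1/R)$.

*General upper bound.* By (8), $R'=\mathbb E[h^2S]$, where $S=\sum_j\big(P(x+e_j)/P(x)-1\big)$. The summands are independent and centered, with ranges of length at most $1/p_-$. Jensen's inequality and Hoeffding's lemma give, for $v>0$,

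$$
e^{vR'/R}\le\frac{\mathbb E[h^2e^{vS}]}R\le\frac4R\,e^{v^2N/(8p_-^2)}.
$$

Optimizing over $v$ yields $R'/R\le\sqrt{N\log(4/R)/2}\,/p_-$.

*Upper bound under (P).* For each logical pattern $z$, fix some $\gamma(z)\in\Gamma$ contained in it. Let $x,x'$ be independent posterior samples given $s$, and put $z=x+x'$. Then $\Pr[\ell(z)=-1]=R/2$, and

$$
\operatorname{Cov}\big(\ell(x),(-1)^{x_j}\mid s\big)=\tfrac12\mathbb E\big[(\ell(x)-\ell(x'))((-1)^{x_j}-(-1)^{x'_j})\mid s\big].
$$

A pair contributes only if $\ell(z)=-1$ and $j\in z$. Exchange $x$ and $x'$ on $z\setminus\gamma(z)$. This involution preserves their joint probability, their syndrome, their logical signs and $z$. It reverses the sign of the contribution when $j\in z\setminus\gamma(z)$, so those contributions cancel. The absolute covariance is thus at most $2\Pr[\ell(z)=-1,\ j\in\gamma(z)\mid s]$. By (2),

$$
R'\le\frac2{\mu_-}\sum_{k\ge1}\Pr[\ell(z)=-1,\ |\gamma(z)|\ge k]. \tag{9}
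$$

Fix $\gamma\in\Gamma$. The event $\gamma\subseteq z$ says that $x'$ takes on $\gamma$ the complement $\bar x_\gamma$ of the restriction $x_\gamma$. Adding $\gamma$ to $x'$ preserves its syndrome. Given $x$, the event therefore has probability at most

$$
\min\{1,P(\bar x_\gamma)/P(x_\gamma)\}\le\sqrt{P(\bar x_\gamma)/P(x_\gamma)}.
$$

Averaging over $x$ gives

$$
\Pr[\gamma\subseteq z]\le\prod_{j\in\gamma}2\sqrt{p_j(1-p_j)}. \tag{10}
$$

The $k$th term of (9) is therefore at most $\min(R/2,A_0N\theta^k)$. These terms sum to $O(RL)$. $\square$

### D. The Number of Training Episodes

**Theorem 4.** Consider a $\Delta$-sparse model or the surface code, with $\Delta$ and $\mu_\pm$ fixed. Let $0<\varepsilon\le1$.

(a) For every $\mu\in\mathcal B$, our agent has $\mathcal R(\mu)\le(1+\varepsilon)R(\mu)$ whenever $n\ge C(L+\sqrt{NL})/\varepsilon$.

(b) If (P) holds uniformly for intensities up to some fixed value above $\mu_+$, then $n\ge CL/\varepsilon$ suffices.

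(c) Every agent has an environment in $\mathcal B$ where $\mathcal R\ge R^{\,1-c/n}$, and one where $\mathcal F\ge\frac12F\,R^{-c/n}$.

*Proof.* The quantity $L$ does not increase along $\mu+h$. Integrating the upper bounds of Lemma 6 shows that the shift in Theorem 2 raises $\log R$ by $O(\sqrt{NL}/n)$, or by $O(L/n)$ under (P). For large enough $C$, this multiplies $R$ by at most $1+\varepsilon/2$. The additive term in Theorem 2 is then at most $Ne^{-2L/\varepsilon}\le Ne^{-L}e^{-1/\varepsilon}\le\varepsilon R/4$. This proves (a) and (b).

Integrating the lower bound of Lemma 6 gives

$$
\log\frac1{R(\mu+h)}\le e^{-2h}\log\frac1{R(\mu)}.
$$

Hence $R(\mu+h)\ge R(\mu)^{1-h}$ for $h\le1/2$. Now (c) follows from Theorem 3 and (1). $\square$

**Corollary 1.** Consider the surface code with unknown rates in a fixed interval $[p_-,p_+]$, where $0<p_-<p_+\le0.19$. Let $d$ be sufficiently large and $0<\varepsilon\le1$. All guarantees below are required in every environment.

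1. $O(d^2/\varepsilon)$ episodes suffice for $\mathcal R\le(1+\varepsilon)R$, and $O(d^2/\varepsilon^2)$ suffice for $\mathcal F\le(1+\varepsilon)F$.
2. If $p_+\le0.011$, the least number of episodes for $\mathcal R\le(1+\varepsilon)R$ is $\Theta(d/\varepsilon)$.
3. If $p_+\le0.011$, then $O(d/\varepsilon^2)$ episodes suffice for $\mathcal F\le(1+\varepsilon)F$. For each fixed $\kappa>1$, the least number for $\mathcal F\le\kappa F$ is $\Theta(d)$.

*Proof.* Let $\gamma$ be a crossing path with $d$ edges. The vectors $x$ and $x+\gamma$ have equal syndromes and opposite logical signs, so

$$
R\ge2F\ge\sum_x\min\{P(x),P(x+\gamma)\}\ge p_-^{\,d}.
$$

Thus $L=O(d)$ and $\sqrt{NL}=O(d^2)$. Condition (P) holds up to $p=0.0112$. The upper bounds follow from Theorem 4(a,b) and Lemma 1(b).

If $p_+\le0.011$, then (10) and (P) give $R/2\le A_0N\theta^d$. Hence $R\le e^{-cd}$ throughout the box for large $d$. By Theorem 4(c), every agent has an environment with $\mathcal R/R\ge e^{cd/n}$ and one with $\mathcal F/F\ge\frac12e^{cd/n}$. The lower bounds follow. $\square$

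The linear upper bound covers the first four error probabilities of Ref. [2], namely $0.003$, $0.005$, $0.007$ and $0.011$. The quadratic bound also covers the fifth, $0.015$.

## VI. Discussion

### A. Relevant Works

Reusing decoding policies across environments is the idea of Matekole *et al.* [2]. Other adaptive methods fit decoder weights to syndrome statistics [4,5,7,8] or update a neural network continually [6]. Howe *et al.* [8], for example, report learned priors whose logical error rates are within a few percent of those obtained with the true priors. These comparisons are numerical and concern particular codes.

Wagner *et al.* [9] gave conditions under which syndromes identify Pauli noise. Xiao *et al.* [10] proved that polynomially many syndromes suffice to estimate logical error rates to relative accuracy at low noise. Zheng *et al.* [11] give related guarantees for learning logical noise. These are the closest rigorous results for our kind of noise. They bound the error of an estimate, while we bound the error of the learned decoder and determine the optimal order of its training cost.

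For arbitrary channels on $q$ physical qubits, Cheng and Li [12] showed that recovery within additive error $\delta$ of the optimum needs $\Theta(4^q/\delta^2)$ queries. They also raise the question of how much calibration a decoder needs as the distance grows. Corollary 1 answers it for independent faults. Generalization bounds for learned classical decoders [17] are likewise additive. We know of no earlier proof of the $\Theta(1/n)$ noise shift or the $\Theta(d)$ episode count.

Several of our tools have earlier sources.

- Signed inversion of noise comes from probabilistic error cancellation [18]. Recent work combines it with syndromes to estimate expectation values [19].
- Comparing channels through an $L^2$ inequality that tensorizes follows the theory of the less-noisy order [20,21]. The concavity in $\lambda_j^2$ in Lemma 2 is related to the channel comparisons of Ref. [22].
- Equation (6) is a form of the known inversion of detector statistics [4,23].
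- Logarithmic Sobolev inequalities have been used to prove sharp thresholds [24].

The contributions here are the rule (3), its contraction property, and the matching bounds on learning.

### B. Running on a Real Quantum Computer

Evaluating (3) directly takes exponential time, and the optimal library may itself be hard to compute. With a larger shift, the reuse rule becomes efficient for any efficient library, such as weighted matching.

**Proposition 1.** Let the library be $\pm1$-valued, and let $\bar F$ be the failure probability of $G_K$ in its own environment $\nu(K)$, averaged over $K$. Suppose that

$$
\eta=\max\{11/m,\ 2\sqrt{\log N/m}\}\le1.
$$

Given the counts $Y$, a randomized decoder fails with probability at most $16\bar F+\delta$, for any $0<\delta<1/2$. In expectation it makes $O(\log(1/\delta))$ library calls and does additional work polynomial in $N$, $m$ and $\log(1/\delta)$.

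*Proof.* The absolute values of the two weights at location $j$ sum to $\max(1,w_j)$. Sample $K$, and then sample each $z_j$ in proportion to these absolute values. Reweighting one library call gives an unbiased estimate of $f(s)$ with second moment at most

$$
V(Y)=\prod_j\mathbb E[\max(1,w_j)^2\mid Y_j].
$$

Each factor is a finite binomial sum. The median of $O(\log(1/\delta))$ averages of $\lceil16V(Y)\rceil$ samples is within $1/2$ of $f(s)$, except with probability $\delta$. Outside that event, its sign is wrong only if $|f-\ell|\ge1/2$. Theorem 1 gives $\mathcal R\le4\bar F$, so this has probability at most $16\bar F$.

To bound the cost, put $r=\eta m/4\ge2$. Then

$$
\mathbb E\,w_j^r=e^{-2\eta r+m\mu_j(t^r+u^r-2)}\le e^{-2\eta r+m(\cosh(2r/m)-1)}\le e^{-2\eta r+4r^2/m}=e^{-\eta^2m/4}\le\frac1N.
$$

Since $\max(1,w_j)^2\le1+w_j^r$, we have $\mathbb E\,V(Y)\le(1+1/N)^N\le e$. $\square$

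Whether the shift $O(1/n)$ can be attained in polynomial time remains open.

### C. Limitations

The constants from the Bernoulli factories are large, and we claim no numerical advantage at $d=5$. Our episodes have fixed length, so our lifetimes are not directly comparable with the referee-based lifetimes of Ref. [2]. As in that work, the environment stays fixed while it is learned and used, and the guarantees apply afresh after each change. The upper bounds include uniform noise. The lower bounds use rates that vary between locations, and fewer episodes may suffice if the rates are known to be equal.

## VII. Conclusion

We have given a policy reuse rule whose squared error in an unknown environment is at most the average error of its library policies in their own environments. With the optimal library, learning from $n$ syndromes costs a noise increase of order $1/n$, and no agent can improve that order. For the surface code with rates at most $0.011$, near-optimal decoding takes $\Theta(d)$ training episodes, which is logarithmic in the optimal lifetime.

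## Appendix: Algorithm

**Given:** $H$, $\ell$, the range $[\mu_-,\mu_+]$, a library $\{G_k\}$ and a budget of $n$ episodes.

**After each change of environment:**

1. Record $n$ syndromes and add them in blocks of $\lfloor1/\mu_+\rfloor$.
2. Run the procedure of Lemma 5 to obtain the counts $Y_j$.
3. If a count is unfinished, set $f=0$. Otherwise define $f$ by (3) with $\eta=11/m$.

**For each new syndrome $s$:**

4. Evaluate $f(s)$.
5. Return $\operatorname{sign}f(s)$ for the guarantees of Corollary 1, or round as in Lemma 1(a) for those of Theorem 2.
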